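\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Sig}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bp}{{\boldsymbol p}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Welschinger invariants as Euler characteristics}
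\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Itenberg, Kharlamov and Shustin that the original and modified Welschinger numbers of a real del Pezzo surface depend neither on the point constraints nor on the surface within its deformation class. Once the constraints are blown up, Welschinger signs become Euler characteristics of real moduli spaces of sheaves supported on the curves. The invariance then follows from Ehresmann's theorem, without a classification of the degenerations.
\end{abstract}

\section*{Introduction}

Welschinger \cite{W} found signs that make the count of real rational curves through generic points of a real symplectic four-manifold independent of the points. Itenberg, Kharlamov and Shustin \cite{IKS} proved the algebraic counterpart for all real del Pezzo surfaces. Their theorem covers the modified signs as well as deformations of the surface.

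The proof in \cite{IKS} lists the degenerations that occur in a generic one-parameter family and treats them in turn. Non-immersed curves are handled by the theory of equigeneric deformations, and reducible curves by smoothing stable maps. Double anticanonical curves on surfaces of degree $1$ need a special argument. Surfaces with a $(-2)$-curve need a real version of the Abramovich--Bertram--Vakil formula \cite{Va}. The approaches of \cite{W,So,KLSW} also rest on the study of codimension one strata in spaces of stable maps. The stronger invariance statement of \cite{Br} takes Welschinger's theorem as an input.

Here all these degenerations are treated by one argument. We blow up the point constraints, so that the curves to be counted have anticanonical degree $1$, and consider the stable sheaves of holomorphic Euler characteristic $1$ supported on curves of that class. The real sheaves with a given support form a compact space. Its Euler characteristic is zero if the support has an irrational component. For a generic rational support it is the Welschinger sign, up to a common factor. A dimension count shows that, outside codimension two, a divisor made of rational curves has no component of negative anticanonical degree. By a few lines of Serre duality, this makes all sheaves on such a divisor unobstructed, whatever its singularities and multiplicities. So the moduli space is locally trivial there, and its Euler characteristic does not jump. Apart from classical facts, the only tool imported is the moduli space of stable sheaves with its basic properties.

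The closest earlier work is that of Kharlamov and R\u asdeaconu \cite{KR} on real $K3$ surfaces, which adapts Beauville's proof \cite{Be} of the Yau--Zaslow formula. Our Lemmas \ref{vanish} and \ref{sign} extend their computations, from integral curves to arbitrary divisors and from nodes to double points respectively. Conservation of Euler numbers in a smooth family of compactified Jacobians is used in \cite{FGS}, and a link between such Euler numbers and Welschinger's count also appears in \cite{GS}. The prototype is the count of real rational cubics in \cite{DK}. Trading point constraints for blow-ups comes from \cite{GP}, and using sheaves with $\chi=1$ for genus zero counts comes from \cite{Ka}. Lemma \ref{smooth} is a variant of Le Potier's smoothness argument \cite{LP}. The estimates in Proposition \ref{family} and in the first part of Lemma \ref{curves} are standard, and versions of them are in \cite{CH,IKS}; we include the proofs.

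Section 1 fixes the setting and states the results. Section 2 contains the dimension counts and the study of sheaves. In Section 3 we take the modified signs into account and prove the theorem.

\section{Setting and main statements}

\subsection{Surfaces and their deformations}

A {\it real variety} is a complex algebraic variety $X$ with a complex conjugation $c$, whose fixed point set is denoted by $\R X$. Surfaces are smooth and projective. A {\it tuple} $T=(\Sig,D,F,\varphi)$ consists of a real surface $\Sig$, a real class $D\in\Pic(\Sig)$, a connected component $F$ of $\R\Sig\ne\emptyset$, and a conjugation-invariant class $\varphi\in H_2(\Sig\setminus F;\Z/2)$. An {\it elementary deformation} is a smooth family of real surfaces $\Sig_t$, $t\in[-1,1]$, with continuously varying $D_t,F_t,\varphi_t$. {\it Deformation equivalence} of tuples is generated by isomorphisms and elementary deformations.

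A surface is {\it del Pezzo} if $-K$ is ample. The surfaces met in a deformation of a del Pezzo surface need not be del Pezzo, but they are rational and have $K^2>0$. Indeed, for a surface with $b_1=0$ and $K^2>0$, Castelnuovo's criterion and Riemann--Roch show that rationality is equivalent both to $h^0(2K)=0$ and to $h^0(-K)\ge2$. The first condition is open in families, and the second is closed.

\begin{proposition}\label{family}
Let $T=(\Sig,D,F,\varphi)$ be a tuple with $\Sig$ rational and $K_\Sig^2>0$. There exist a real smooth projective family $\{\Sig_b\}_{b\in B}$ over a smooth irreducible quasi-projective variety, a real line bundle on its total space, and a point $b_0\in\R B$ with fiber $(\Sig,\cO(D))$, such that:
\begin{enumerate}
\item[(1)] each germ of an elementary deformation of $T$ is induced by a continuous path in $\R B$ through $b_0$;
\item[(2)] the surface $\Sig_b$ is del Pezzo for $b$ in a dense Zariski open subset of $B$, and each hypersurface in $B$ contains a point $b$ with $-K_{\Sig_b}$ nef.
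\end{enumerate}
\end{proposition}

\begin{proof}
Write $\cO(D)=L_1\otimes L_2^{-1}$, where $L_1,L_2$ are real very ample line bundles without higher cohomology. They embed $\Sig$ into a product $\Pi$ of two projective spaces, and the Euler sequence gives $H^1(\cT_\Pi|_\Sig)=0$. Smooth surfaces with this vanishing property form an open subset of the Hilbert scheme of $\Pi$. Let $B$ be its connected component containing $b_0=[\Sig]$, and take the line bundle $\cO(1,-1)$.

On each $X=\Sig_b$ the class $-K$ is effective, so $H^2(\cT_X)^*=H^0(\Omega^1_X(K))\subset H^0(\Omega^1_X)=0$. The normal bundle sequence now shows that $H^1(\cN_{X/\Pi})=0$, so that $B$ is smooth, and that the Kodaira--Spencer map $T_bB=H^0(\cN_{X/\Pi})\to H^1(\cT_X)$ is onto.

Since $H^1(\cO_\Sig)=H^2(\cO_\Sig)=0$, the real bundles $L_1,L_2$ extend along any germ of an elementary deformation. Their real sections extend too, because the higher cohomology vanishes \cite{KS}. This proves (1).

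Let $A\subset X$ be an irreducible curve with $k=KA\ge0$. As $h^0(-K)\ge2$, some anticanonical divisor meets $A$, and hence contains it. This divisor is not $A$ itself, since $K^2>0$. Thus $-K-A$ is effective and nonzero, which gives
$$h^1(\cO_A)=h^0(K+A)=0,\qquad h^2(\cT_X(-A))=h^0(\Omega^1_X(K+A))=0 .$$
So $A\simeq\PP^1$, $A^2=-k-2$, and the composition
$$T_bB\to H^1(\cT_X)\to H^1(\cN_{A/X})\simeq\C^{k+1}$$
is onto. It kills every direction along which $A$ deforms with $X$ (see \cite[Section 3.4.4]{Se}). Hence each of the countably many families of such pairs $(b,A)$ projects to a subset of codimension at least $k+1$ in $B$. It follows that $-K$ is nef at a very general point of any hypersurface. At a very general point of $B$ it is ample by Nakai's criterion, and ampleness is an open condition.
\end{proof}

\subsection{Statement of the results}

Let $T=(\Sig,D,F,\varphi)$ be a tuple with $-DK_\Sig>0$. Throughout the paper,
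$$r=-DK_\Sig-1,\qquad g=\tfrac12(D^2+DK_\Sig)+1,\qquad 0\le 2m\le r .$$
A {\it configuration} is a sequence $\bw=(w_1,\dots,w_r)$ of distinct points of $\Sig$. Let $\cP_{r,m}(\Sig,F)$ be the set of configurations with $w_{2j}=c(w_{2j-1})$ for $j\le m$ and $w_i\in F$ for $i>2m$. It is connected, being the complement in $\Sig^m\times F^{r-2m}$ of finitely many closed submanifolds of codimension at least two.

Suppose that $\Sig$ is del Pezzo and $\bw\in\cP_{r,m}(\Sig,F)$. Denote by $\cR(T,\bw)$ the set of isomorphism classes of $r$-pointed maps $(\nu:\PP^1\to\Sig,\bp)$ that commute with the conjugations and satisfy $\nu_*\PP^1\in|D|$, $\nu(\R\PP^1)\subset F$ and $\nu(\bp)=\bw$. Let $C_\pm$ be the images under $\nu$ of the two halves of $\PP^1\setminus\R\PP^1$.

\begin{proposition}\label{enum}
For generic $\bw$ the set $\cR(T,\bw)$ is finite. Its elements are immersions, except possibly when $K_\Sig^2=1$ and $D=-K_\Sig$.
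\end{proposition}

For generic $\bw$ one puts
$$W_m(T,\bw)=\sum(-1)^{C_+\circ C_-+C_+\circ\varphi},$$
where the sum is over the immersions in $\cR(T,\bw)$ and $\circ$ is the intersection number. Welschinger's original numbers correspond to $\varphi=0$.

\begin{theorem}\label{main}
The number $W_m(T)=W_m(T,\bw)$ is the same for all generic $\bw\in\cP_{r,m}(\Sig,F)$. If $T$ and $T'$ are deformation equivalent tuples on del Pezzo surfaces, then $W_m(T)=W_m(T')$.
\end{theorem}

This contains Propositions 4 and 5 and Theorem 6 of \cite{IKS}. Proposition \ref{enum} is proved in Section \ref{counts}, and Theorem \ref{main} in Section \ref{proof}.

\section{Rational curves and sheaves on them}

\subsection{Dimension counts}\label{counts}

In this subsection the real structure plays no role. The {\it degree} of a curve $A$ is $-KA$. An effective divisor is {\it totally rational} if all its irreducible components are rational curves. This is a closed condition in projective families \cite[Section II.2]{Ko}.

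\begin{lemma}\label{curves}
Let $V$ be an irreducible locally closed subset of a linear system on a rational surface $\Sig$. Assume that its members are integral rational curves of degree $a$.
\begin{enumerate}
\item[(1)] One has $\dim V\le\max(a-1,0)$.
\item[(2)] If $\Sig$ is del Pezzo and $\dim V=a-1$, then each singular point of a general $A\in V$ consists of two smooth branches. The only exception is a curve $A\in|-K_\Sig|$, with $K_\Sig^2=1$, whose unique singular point is an ordinary cusp.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\dim V>0$. Near a general point of $V$, the normalizations of the curves $\{f_v=0\}$, $v\in V$, form a holomorphic family $\nu_v:\PP^1\to\Sig$. Differentiating $f_v\circ\nu_v=0$ along a nonzero tangent vector gives $df(\dot\nu)=-\dot f\circ\nu\ne0$. Hence the linear map
\begin{equation}\label{tangent}
T_vV\to H^0(\nu^*K_\Sig^{-1}\otimes K_{\PP^1})=H^0(\cO_{\PP^1}(a-2)),\qquad \dot v\mapsto\dot\nu\wedge d\nu,
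\end{equation}
is injective. This proves (1). The sections in its image vanish at the critical points of $\nu$. If $\dim V=a-1>0$, the map is onto, so $\nu$ is an immersion.

Under the assumptions of (2), the Hodge index theorem gives $A^2K_\Sig^2\le a^2$. If $a=1$, then either $A$ is smooth, or $A^2=K_\Sig^2=1$. In the latter case $A\in|-K_\Sig|$ has arithmetic genus $1$, so it has one node or one ordinary cusp. If $a=2$, then $A$ has arithmetic genus at most $2$, and hence no point of multiplicity $\ge3$.

Let $a\ge3$, and suppose that three distinct points $p_j(v)\in\PP^1$ have a common image $z(v)$. Near a general $v$ they can be chosen holomorphically. If $\dot z=0$, the section (\ref{tangent}) vanishes at all three points. Therefore
$$a-3\le\dim\ker dz\le\max(a-4,0).$$
So $a=3$, the map $dz$ is invertible, and the points $z(v)$ fill an open subset of $\Sig$. A general member $Z$ of $|-K_\Sig|$ is a smooth elliptic curve, and we choose one meeting this open set. Since $AZ=3$, we get $\cO_Z(3z)\simeq\cO_Z(A)$ for infinitely many $z\in Z$. But this equation has only nine solutions.
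\end{proof}

Let $R\subset|D|$ be the variety of totally rational divisors. We call a configuration $\bw$ {\it admissible} if
\begin{equation}\label{adm}
\sum_{i=1}^r\mult_{w_i}A\le-K_\Sig A
\end{equation}
for each irreducible component $A$ of each divisor $C\in R$ passing through $\bw$.

\begin{lemma}\label{points}
Let $\Sig$ be a rational surface with $-K_\Sig$ nef.
\begin{enumerate}
\item[(1)] The non-admissible configurations lie in a proper Zariski closed subset of $\Sig^r$. If $\Sig$ is del Pezzo, they lie in one of codimension at least two.
\item[(2)] If $\Sig$ is del Pezzo, the following holds for $\bw$ in a dense Zariski open subset of $\Sig^r$. Only finitely many $C\in R$ pass through $\bw$. They are integral, smooth at $\bw$, and their singularities are as in Lemma \ref{curves}(2).
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following count. Given an $n$-dimensional family of reduced curves, consider the configurations having $k$ points on one of these curves, with $l$ of the $k$ points singular on it. They form a set of codimension at least $k+l-n$.

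The components of the members of $R$ fall into finitely many families. By Lemma \ref{curves}(1), a divisor $C=\sum k_jA_j\in R$ with components of degrees $a_j\ge0$ depends on at most
\begin{equation}\label{dimR}
\sum\max(a_j-1,0)\le\sum k_ja_j-1=r
\end{equation}
parameters. Hence, outside a proper closed subset of $\Sig^r$, every $C\in R$ through $\bw$ has two properties:
\begin{enumerate}
\item[(a)] a component of degree $a$ contains at most $a$ of the points $w_i$;
\item[(b)] all the $w_i$ are smooth points of $C_{\rm red}$.
\end{enumerate}
Together they imply (\ref{adm}).

Let $\Sig$ be del Pezzo. Then all $a_j\ge1$, so (a) holds outside codimension two, and (\ref{dimR}) is strict unless $C$ is integral. Thus there is a closed subset $R'\subset R$ of dimension less than $r$ outside which the divisors are integral, with singularities as in Lemma \ref{curves}(2). This gives (2).

Finally, outside codimension two, (b) can fail only if $C\notin R'$ and exactly one $w_i$ is singular on $C$. That point is a double point, so the left-hand side of (\ref{adm}) equals $r+1=-K_\Sig C$.
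\end{proof}

From now on a configuration on a del Pezzo surface is called {\it generic} if it has the properties listed in Lemma \ref{points}(2). Generic configurations are admissible. For such a configuration each element of $\cR(T,\bw)$ is the normalization of its image and is determined by that image. This proves Proposition \ref{enum}.

\subsection{Sheaves on the blown up surfaces}

Fix a family as in Proposition \ref{family}, and keep the letter $D$ for the class on each $\Sig_b$. Let $Y$ be the smooth irreducible variety of pairs $y=(b,\bw)$, where $\bw$ is a configuration in $\Sig_b$. Its real structure is the conjugation followed by the exchange of $w_{2j-1}$ and $w_{2j}$ for all $j\le m$. Let $\cH\to Y$ be the projective morphism whose fiber $\cH_y$ consists of the divisors $C\in|D|$ on $\Sig_b$ passing through $\bw$. The dimension of the fibers may jump.

Let $\pi:S_y\to\Sig_b$ be the blow-up of $\bw$, with exceptional curves $E_i$. The map $C\mapsto\widetilde C=\pi^*C-\sum E_i$ identifies $\cH_y$ with $|\widetilde D|$, where
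$$\widetilde D=\pi^*D-\sum E_i,\qquad -K_{S_y}\widetilde D=1 .$$
The curves $E_i$ have degree $1$, and (\ref{adm}) says that the strict transform of $A$ has nonnegative degree. So {\it $y$ is admissible if and only if all components of all totally rational divisors in $|\widetilde D|$ have nonnegative degree on $S_y$}.

\begin{lemma}\label{codim}
The non-admissible points form a Zariski closed subset of codimension at least two in $Y$. If $y$ is admissible, then $\cH_y$ contains only finitely many totally rational divisors.
\end{lemma}

\begin{proof}
A point $y$ is non-admissible exactly when $|\widetilde D|$ contains a sum $C'+C''$ of totally rational divisors with $C'$ of negative degree. Such pairs form a variety projective over $Y$, so the subset is closed. An irreducible hypersurface in $Y$ either meets the general fiber of $Y\to B$ in a hypersurface, or is the preimage of a hypersurface in $B$. In both cases it contains an admissible point, by Proposition \ref{family}(2) and Lemma \ref{points}(1).

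If $y$ is admissible, the components of a totally rational divisor in $|\widetilde D|$ have degree $0$ or $1$. They do not move, by Lemma \ref{curves}(1) applied to $S_y$.
\end{proof}

Let $G$ be a coherent sheaf on $S_y$ with one-dimensional support and $\chi(G)=1$. For any polarization, stability and semistability of $G$ both amount to the condition
\begin{equation}\label{stable}
\chi(G')\le0\quad\text{for every subsheaf } G'\subsetneq G .
\end{equation}
We use three general facts.
\begin{itemize}
\item The isomorphism classes of such stable sheaves with $c_1(G)=\widetilde D$ on the surfaces $S_y$ are the points of a moduli scheme $\cM$, projective over $Y$; see \cite[Theorem 1.21]{Si} or \cite[Theorem 4.3.7]{HL}.
\item The morphism $\cM\to Y$ is smooth at $G$ if the obstruction space $\Ext^2(G,G)$ vanishes; see \cite[Sections 2.2 and 4.5]{HL}.
\item Each $G$ is the cokernel of an injective map of locally free sheaves of equal rank. Its determinant defines a divisor $\widetilde C\in|\widetilde D|$, and $G$ is an $\cO_{\widetilde C}$-module. The support map $\sigma:\cM\to\cH$, $G\mapsto C$, is a morphism over $Y$; see \cite{LP}.
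\end{itemize}
The involution $G\mapsto\overline{c^*G}$ is a real structure on $\cM$, and $\sigma$ is real and proper. The next lemma replaces the analysis of wall-crossings.

\begin{lemma}\label{smooth}
If $y$ is admissible and $C\in\cH_y$ is totally rational, then $\cM\to Y$ is smooth at every $G\in\sigma^{-1}(C)$.
\end{lemma}

\begin{proof}
Put $K=K_{S_y}$. If $\Ext^2(G,G)\ne0$, Serre duality gives a nonzero map $G\to G\otimes K$. Its image $I$ is a nonzero quotient of $G$, so $\chi(I)\ge1$ by (\ref{stable}). All components of $\widetilde C$ have nonnegative degree. Hence the subsheaf $I\otimes K^{-1}\subset G$ satisfies
$$\chi(I\otimes K^{-1})=\chi(I)-Kc_1(I)\ge1 .$$
By (\ref{stable}) it equals $G$. Then $c_1(I)=\widetilde D$, and the same formula gives $\chi(G)=\chi(I)+1\ge2$, a contradiction.
\end{proof}

\subsection{Euler characteristics of the fibers}

For a semialgebraic set, $\chi$ denotes the Euler characteristic with compact supports. It is additive, multiplicative, and preserved by semialgebraic bijections. If all but finitely many fibers of a semialgebraic map have $\chi=0$, then $\chi$ of the source is the sum of $\chi$ over the fibers \cite{Vi}. For $C\in\R\cH$ put
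$$e(C)=\chi(\R\cM_C),\qquad\text{where } \cM_C=\sigma^{-1}(C).$$

\begin{lemma}\label{vanish}
If $C$ is not totally rational, then $e(C)=0$.
\end{lemma}

\begin{proof}
Let $n:\hat A\to\widetilde C$ be the normalization of an irrational component, and let $\mu$ be the multiplicity of that component. The map $n^*:H^1(\cO_{\widetilde C})\to H^1(\cO_{\hat A})\ne0$ is onto, so $n^*\alpha\ne0$ for some real vector $\alpha$. The line bundles $L_t=\exp(t\alpha)$, $t\in\R$, are real and have degree zero on each component of $\widetilde C$. Tensoring with them preserves (\ref{stable}) and defines a flow on the compact polyhedron $\R\cM_C$.

Choose $t\ne0$ so small that $n^*L_t^{k}=\exp(kt\,n^*\alpha)$ is nontrivial for $1\le k\le\mu$. For $G\in\cM_C$, the sheaf $n^*G/\text{torsion}$ is a vector bundle whose rank $k$ lies in this range. Taking its determinant shows that $G\otimes L_t\not\simeq G$. Thus $\R\cM_C$ has a self-map without fixed points that is homotopic to the identity. By the Lefschetz theorem, $e(C)=0$.
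\end{proof}

Now let $y\in\R Y$ be generic, that is, let $\Sig_b$ be del Pezzo and $\bw$ generic. Let $C\in\R\cH_y$ be totally rational. Then $C\simeq\widetilde C$ is an integral curve of arithmetic genus $g$. Its normalization carries a real line bundle of odd degree, the pull-back of $K_{S_y}$, and so it is $\PP^1$ with the standard conjugation. In particular the halves $C_\pm$ are defined.

\begin{lemma}\label{sign}
For such a curve, $e(C)=(-1)^{g+C_+\circ C_-}$ if $C$ is immersed, and $e(C)=0$ otherwise.
\end{lemma}

\begin{proof}
The points of $\cM_C$ are all the torsion-free rank one sheaves $G$ on $C$ with $\chi(G)=1$. At a singular point the completed local ring is $\cO=\C[[u,v]]/(v^2-u^n)$. The completed stalk of $G$ is free of rank two over $\C[[u]]$, and $v$ acts on it by a nonzero traceless matrix. Let $u^j$ be the highest power dividing this matrix. Then $v/u^j$ is not scalar modulo $u$, so it has a cyclic vector, and the stalk is free of rank one over $\cO[v/u^j]$. Thus $G$ is the direct image of a unique line bundle on a unique partial normalization $C'$ of $C$. Shifting degrees by means of a smooth real point, we get
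$$e(C)=\sum_{C'\ \text{real}}\chi(\R\Pic^0(C')).$$
If $C$ is not immersed, its only singularity is an ordinary cusp, and the sum is $\chi(\text{point})+\chi(\R)=0$.

Let $C$ be immersed. A singular point $z$ has type $v^2=u^{2\delta_z}$, and on $C'$ it is replaced by $v^2=u^{2k}$ with any $0\le k\le\delta_z$. As $C$ is rational, $\Pic^0(C')$ is the product over $z$ of the groups $(\C[u]/u^k)^*$ of gluing data between the two branches. This group is trivial for $k=0$, and is $\C^*\times\C^{k-1}$ for $k\ge1$. Exchanging the branches acts on it by inversion. So $e(C)$ is a product of the following factors, each obtained by summing over $k$.
\begin{center}
\begin{tabular}{l|c|c}
singular point & real part for $k\ge1$ & factor\\ \hline
real, with real branches & $\R^*\times\R^{k-1}$ & $1-2+2-\dots=(-1)^{\delta_z}$\\
real, with conjugate branches & $S^1\times\R^{k-1}$ & $1$\\
pair of conjugate points & $\C^*\times\C^{k-1}$ & $1$
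\end{tabular}
\end{center}
Let $s_1$ and $s_2$ be the sums of $\delta_z$ over the points in the first and the second row. Then $e(C)=(-1)^{s_1}$. Conjugate pairs contribute evenly both to $g=\sum\delta_z$ and to $C_+\circ C_-$. Hence $g\equiv s_1+s_2$ and $C_+\circ C_-\equiv s_2$ modulo $2$.
\end{proof}

\begin{lemma}\label{conserve}
Let $y_0\in\R Y$ be admissible, and let $C_0\in\R\cH_{y_0}$ be totally rational. Then $C_0$ has arbitrarily small neighborhoods $Q\subset\R\cH$ such that
$$\sum_{C\in Q\cap\cH_y}e(C)=e(C_0)$$
for all $y\in\R Y$ close enough to $y_0$.
\end{lemma}

\begin{proof}
Embed $\R\cH$ algebraically in a Euclidean space. Let $\rho$ be the squared distance to $C_0$, and put $Q=\{\rho\le\eps\}$ and $N=\R\cM\cap\sigma^{-1}(Q)$. For small $\eps$, the divisor $C_0$ is the only totally rational one in $Q\cap\cH_{y_0}$. Moreover, by Lemma \ref{smooth} and the properness of $\sigma$, the map $\R\cM\to\R Y$ is then a submersion of manifolds near $N$.

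By Sard's theorem we may take $\eps$ to be a regular value of $\rho\circ\sigma$ on the fiber over $y_0$. Over a small neighborhood of $y_0$, the set $N$ is then a manifold with boundary, and $N\to\R Y$ is a proper submersion that remains a submersion on the boundary. By Ehresmann's theorem its fibers $N_y$ are diffeomorphic. By Lemmas \ref{codim} and \ref{vanish}, the sum in the statement has finitely many nonzero terms and equals $\chi(N_y)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Two topological observations}

Let $T$ and $B$ be as in Proposition \ref{family}, and let $U\subset\R B$ be an open ball around $b_0$. Choose an equivariant smooth trivialization of the family over $U$. It transports $F$ and $\varphi$ to each fiber and defines tuples $T_b$, $b\in U$. The set
$$\Omega=\{(b,\bw)\ :\ b\in U,\ \bw\in\cP_{r,m}(\Sig_b,F)\}$$
is open in $\R Y$ and connected. Its generic points are dense, since a proper Zariski closed subset of a smooth irreducible variety is nowhere dense in the real part.

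Call $F$ {\it relevant} if $2m<r$, or if the real part of the line bundle $\cO(D)$ is nontrivial over $F$. This property does not depend on $b\in U$.

\begin{lemma}\label{component}
Let $y\in\Omega$ be generic, and let $\nu$ be the normalization of a totally rational $C\in\R\cH_y$. The circle $\gamma=\nu(\R\PP^1)$ lies in $F$ if and only if $F$ is relevant.
\end{lemma}

\begin{proof}
If $2m<r$, then $\gamma$ contains the smooth real point $w_r\in F$. If $2m=r$, then $\nu^*K_{\Sig_b}$ has odd degree, so $\gamma$ is one-sided and $[\gamma]\ne0$ in $H_1(\R\Sig_b;\Z/2)$. A real equation of $C$ changes sign exactly across $\gamma$. Hence $[\gamma]$ is dual to the first Stiefel--Whitney class of the real part of $\cO(D)$.
\end{proof}

\begin{lemma}\label{twist}
Let $y_0\in\Omega$ and $C_0\in\R\cH_{y_0}$. The residue $C_+\circ\varphi$ is the same for all integral rational curves $C\in\R\cH$ that are close enough to $C_0$ and have their real circle in $F$.
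\end{lemma}

\begin{proof}
Using the trivialization, view all the curves in one manifold. Let $\Gamma$ be the underlying set of $C_0$. An equivariant triangulation provides an invariant neighborhood $V$ of $\Gamma$ with an equivariant deformation retraction $q:V\to\Gamma$. Being equivariant, the homotopy keeps $V\cap F$ inside $F$.

The group $\Lambda=H_2(\Gamma,\Gamma\cap F;\Z)$ is free, with a basis formed by the connected components of $\Gamma\setminus(F\cup\Sing\Gamma)$ with their complex orientations. The involution $\tau=-c_*$ permutes this basis, so $\ker(1+\tau)=(1-\tau)\Lambda$. As $\varphi$ is invariant, intersection with $\varphi$ vanishes on this subgroup.

The equation of $C$ is a small perturbation of that of $C_0$, so $C$ lies in $V$ and is homologous to $C_0$ there. Thus $x=q_*[C_+]\in\Lambda$ satisfies $x+\tau x=[C_0]$. This determines $x$ modulo $\ker(1+\tau)$, and hence determines $x\circ\varphi=C_+\circ\varphi$.
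\end{proof}

\subsection{Invariance over a ball}

\begin{proposition}\label{local}
The number $W_m(T_b,\bw)$ is the same for all generic $(b,\bw)\in\Omega$.
\end{proposition}

\begin{proof}
If $F$ is not relevant, all these numbers vanish by Lemma \ref{component}. Otherwise Lemmas \ref{sign} and \ref{component} give, for generic $y=(b,\bw)\in\Omega$,
\begin{equation}\label{formula}
W_m(T_b,\bw)=(-1)^g\sum_C(-1)^{C_+\circ\varphi}\,e(C),
\end{equation}
where $C$ runs over the totally rational divisors in $\R\cH_y$.

By Lemma \ref{codim}, the non-admissible points of $\Omega$ have real codimension at least two, so the admissible ones form a connected open set. It is therefore enough to show that (\ref{formula}) is constant on the generic points near each admissible $y_0\in\Omega$.

Let $C_1,\dots,C_s$ be the totally rational divisors in $\R\cH_{y_0}$. Choose disjoint neighborhoods $Q_j$ of them as in Lemma \ref{conserve}. By Lemma \ref{twist}, we can take them so small that $(-1)^{C_+\circ\varphi}$ has one value $\eta_j$ on all the curves in $Q_j$ that occur in (\ref{formula}). Totally rational divisors form a closed subset of $\cH$, and $\cH$ is proper over $Y$. So for $y$ close to $y_0$, every curve in (\ref{formula}) lies in some $Q_j$. Lemmas \ref{vanish} and \ref{conserve} now give
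$$W_m(T_b,\bw)=(-1)^g\sum_{j=1}^s\eta_j\,e(C_j),$$
which does not depend on $y$.
\end{proof}

\subsection{End of the proof}

The first assertion of Theorem \ref{main} is Proposition \ref{local} with $b=b_0$.

For the second, consider all tuples $T$ with $-DK>0$ on rational surfaces with $K^2>0$. For each of them choose $B$ and $U$ as above, and let $W(T)$ be the number given by Proposition \ref{local}. If the surface is del Pezzo, then $W(T)=W_m(T)$.

We claim that $W(T')=W(T)$ whenever $T'\simeq T_b$ for some $b\in U$. Indeed, by Proposition \ref{family}(2), there is an analytic arc in $U$ through $b$ whose other points correspond to del Pezzo surfaces. It defines an elementary deformation of $T'$. By Proposition \ref{family}(1), its germ is also induced from the ball $U'$ chosen for $T'$. So one and the same del Pezzo tuple occurs over $U$ and over $U'$, and the claim follows.

The claim and Proposition \ref{family}(1) show that $W(T_t)$ is locally constant, hence constant, in every elementary deformation. This proves Theorem \ref{main}.\hfill$\Box$

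\begin{remark}
For relevant $F$ and generic $y$, formula (\ref{formula}) and Lemma \ref{vanish} give
$$W_m(\Sig,D,F,0)=(-1)^g\,\chi(\R\cM_y).$$
For plane cubics, $\cM_y$ is the plane blown up at the nine base points of a pencil, of which $9-2m$ are real. The formula then reads $W_m=8-2m$, and for $m=0$ it is the computation in \cite{DK}.
\end{remark}

\end{document}
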